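\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[final]{hyperref}
\usepackage[a4paper,centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\def\R{\mathbb{R}}
\def\e{\varepsilon}
\newcommand{\eigeng}{\lambda_{p,\gamma}}
\newcommand{\op}{\mathcal F}

\begin{document}

\title[A short proof of a non-variational Faber--Krahn inequality]
{A short proof of the Faber--Krahn inequality for homogeneous normalized $p$-Laplacian type operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Crasta and Fragal\`a recently proved that, for $p>1$ and $-1<\gamma\le p-2$, balls are the only minimizers of the principal Dirichlet eigenvalue of $|Du|^\gamma\Delta_p^Nu$ under a volume constraint. We give a short proof of their theorem. From the Schwarz rearrangement of the eigenfunction we build an explicit radial subsolution on the ball, by means of a pointwise bound of Talenti type. When the domain is not a ball, the bound improves by a constant factor, so the inequality and its rigidity are obtained together. No variational problem is involved, and the eigenfunction of the ball is never used.
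\end{abstract}
\maketitle

\section{Introduction and statement of the result}

The theorem of Faber \cite{Faber} and Krahn \cite{Krahn}, which confirmed a conjecture of Rayleigh, says that the first Dirichlet eigenvalue of the Laplacian is smallest on balls when the volume is fixed. The usual proof consists in symmetrizing the Rayleigh quotient, and it applies equally to the $p$-Laplacian $\Delta_p$. No such quotient is available for the normalized $p$-Laplacian
\[
\Delta_p^Nu:=\frac1p|Du|^{2-p}\Delta_pu
=\frac1p\Big(\Delta u+(p-2)\frac{\langle D^2u\,Du,Du\rangle}{|Du|^2}\Big),
\]
and the corresponding question was raised in \cite{CFK}. Crasta and Fragal\`a \cite{CF2026} have answered it for $p\ge2$, within the more general setting of the problem
\begin{equation}\label{f:eigen}
-|Du|^\gamma\Delta_p^Nu=\eigeng(\Omega)|u|^\gamma u\quad\text{in }\Omega,
\qquad u=0\quad\text{on }\partial\Omega .
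\end{equation}
Here $\eigeng(\Omega)$ is the principal eigenvalue, whose definition is recalled in Section~\ref{s:prel}. Let $\mathcal A_n$ denote the family of bounded, connected, open subsets of $\R^n$ which have Lipschitz boundary and satisfy a uniform exterior sphere condition.

The purpose of this note is to give a simpler proof of their result, which reads as follows.

\begin{theorem}[Faber--Krahn inequality, \cite{CF2026}]\label{t:FK}
Let $n\ge2$, $1<p<+\infty$ and $-1<\gamma\le p-2$. If $\Omega\in\mathcal A_n$ and $B_R$ is a ball with $|B_R|=|\Omega|$, then
\[
\eigeng(\Omega)\ge\eigeng(B_R),
\]
and equality holds if and only if $\Omega$ is a ball.
\end{theorem}

The proof in \cite{CF2026}, the only one we know of, has three parts. First, $\eigeng(B_R)$ is identified with the minimum of a weighted one-dimensional Rayleigh quotient, whose positive minimizer is shown to be unique up to a factor by Picone's inequality. Second, a differential inequality for the rearranged eigenfunction is derived from the P\'olya--Szeg\H{o} inequality, a calculus for generalized inverses, and two successive integrations. Third, the equality case is traced back through these steps.

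Our argument runs as follows. Let $u$ be a positive eigenfunction in $\Omega$ with $\max u=1$, and let $u^*$ be its Schwarz rearrangement. Two quadratures produce a radial solution $W$ of
\[
-|DW|^\gamma\Delta_p^NW=\eigeng(\Omega)\,(u^*)^{\gamma+1}\quad\text{in }B_R\setminus\{0\},
\qquad W=0\quad\text{on }\partial B_R .
\]
Denoting by $\kappa(t)\ge1$ the isoperimetric ratio of $\{u>t\}$, we prove that
\begin{equation}\label{f:key}
W(x)\ge\int_0^{u^*(x)}\kappa(t)\,dt\qquad\text{for every }x\in B_R .
\end{equation}
If $\Omega$ is not a ball, then $\kappa$ stays away from $1$ near $t=0$, and \eqref{f:key} gives $W\ge c\,u^*$ with $c>1$. Thus $W$ is a subsolution on $B_R$ for the parameter $c^{-(\gamma+1)}\eigeng(\Omega)$, and the very definition of the principal eigenvalue yields $\eigeng(B_R)<\eigeng(\Omega)$. This makes the first and third parts above unnecessary. The second part reduces to a few lines, because we never differentiate $u^*$: we work in the level variable $t$, and only compose monotone functions of $t$ with $C^1$ functions.

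Let us indicate what is borrowed. From \cite{CF2026} we keep the starting point, namely the weak form of \eqref{f:eigen} tested with truncations of $u$, and the estimate of the resulting flux by the H\"older and isoperimetric inequalities. Inequality \eqref{f:key} is an integrated form of their radial differential inequality, with the isoperimetric ratio retained. The power of the flux that we use appears there in the study of the ball. Comparison with a symmetrized problem, by differentiating integrals over superlevel sets, is Talenti's method \cite{Talenti1976,Talenti1979}; see \cite{FeroneMessano} for equations with gradient terms, and Kesavan \cite{Kesavan1988,Kesavan2006} for its use in the classical Faber--Krahn inequality. For linear operators, Hamel, Nadirashvili and Russ \cite{HNR} already combined the maximum principle with a radial function which exceeds the rearranged eigenfunction by a factor larger than one if the domain is not a ball. The idea that low superlevel sets inherit the lack of roundness of the domain is also found in \cite{HansenNadirashvili}.

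In Section~\ref{s:prel} we fix the notation and state the two results we quote from the viscosity theory, both of which are also used in \cite{CF2026}. Section~\ref{s:reduction} reduces the comparison of eigenvalues to a lower bound for $W$. We prove \eqref{f:key} in Section~\ref{s:key}, and Theorem~\ref{t:FK} in Section~\ref{s:strict}.

\section{Preliminaries}\label{s:prel}

Throughout, $\Omega\in\mathcal A_n$ and $|\Omega|=\omega_nR^n$, where $\omega_n$ is the volume of the unit ball. Balls $B_\rho$ are centered at the origin. We set
\[
a:=\gamma+1,\qquad k:=\frac{a}{p-1},\qquad
q:=p-2-\gamma=(1-k)(p-1),\qquad \delta:=(n-1)k .
\]
The assumption on $\gamma$ means that $0<k\le1$, or equivalently that $0\le q<p-1$.

\subsection{On viscosity and weak solutions}

Write $\op[\psi]:=-|D\psi|^\gamma\Delta_p^N\psi$. This operator is homogeneous of degree $a$ in $\psi$, and it gains a factor $\theta^{a+1}$ under the change of variable $x\mapsto\theta x$. As in \cite{CF2026}, viscosity solutions are meant in the sense of \cite{CIL} if $\gamma\ge0$ and of \cite{BD2007} if $\gamma<0$, and
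\[
\eigeng(\Omega):=\sup\big\{\ell\in\R:\ \op[\phi]=\ell\phi^a\text{ has a positive viscosity supersolution in }\Omega\big\}.
\]
In both cases, a positive supersolution $\phi$ with $\ell>0$ is lower semicontinuous and satisfies, by definition:
\begin{itemize}
\item[(S1)] if $\psi$ is $C^2$ near $x_0$, touches $\phi$ from below at $x_0$, and $D\psi(x_0)\ne0$, then $\op[\psi](x_0)\ge\ell\phi(x_0)^a$;
\item[(S2)] $\phi$ is not constant on any ball.
\end{itemize}
(For $\gamma\ge0$, property (S2) is seen by testing with a constant.)

We quote the following published results.
\begin{itemize}
\item[(A)] \cite[Theorem 19 and Proposition 17]{CF2020}. For $\Omega\in\mathcal A_n$, problem \eqref{f:eigen} has a viscosity solution $u\in C(\overline\Omega)$ which is positive in $\Omega$.
\item[(B)] \cite[Theorem 1.1 and Section 3.3]{AR}. Let $-1<\gamma\le p-2$ and $f\in C(\Omega)\cap L^\infty(\Omega)$. Every bounded viscosity solution of $\op[u]=f$ belongs to $C^1(\Omega)$ and satisfies $-\Delta_pu=pf|Du|^q$ in the sense of distributions.
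\end{itemize}
In (B) we read $|Du|^0=1$, and the factor $p$ comes from the normalization of $\Delta_p^N$. The passage from viscosity to weak solutions in \cite{AR} rests on \cite{JJ,MO}.

From now on $\lambda:=\eigeng(\Omega)$, and $u$ is given by (A), with $\max u=1$. Set $U_t:=\{u>t\}$. For $0<t<1$, the function $(u-t)_+$ is Lipschitz and compactly supported in $\Omega$. Using it as a test function in (B), we get
\begin{equation}\label{f:test}
\int_{U_t}|Du|^p\,dx=p\lambda\int_\Omega u^a|Du|^q(u-t)_+\,dx .
\end{equation}
The left-hand side is positive, so $\lambda>0$.

\subsection{On superlevel sets}

For $t\in[0,1]$, define $r(t)$ by $|U_t|=\omega_nr(t)^n$. The Schwarz rearrangement $u^*(x)=v(|x|)$ is characterized by $\{u^*>t\}=B_{r(t)}$. The function $r$ is strictly decreasing, since $\{s<u<t\}$ is open and nonempty for $0\le s<t\le1$. Therefore
\begin{equation}\label{f:inverse}
v(r(t))=t\qquad\text{for every }t\in[0,1].
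\end{equation}
In particular, the nonincreasing function $v$ maps $[0,R]$ onto $[0,1]$, and hence it is continuous.

We use the standard properties of the perimeter $P$, see \cite[Chapters 12--14]{Maggi}. The coarea formula gives
\begin{equation}\label{f:coarea}
\int_{\{u\in N\}}|Du|\,dx=\int_NP(U_t)\,dt\qquad\text{for every Borel set }N\subset(0,1],
\end{equation}
and the isoperimetric inequality gives
\[
\kappa(t):=\frac{P(U_t)}{n\omega_nr(t)^{n-1}}\ge1\qquad\text{for every }t\in(0,1).
\]
Finally, recall that a monotone function $g$, continuous or not, is differentiable almost everywhere and satisfies
\begin{equation}\label{f:monotone}
\int_s^t|g'|\le|g(t)-g(s)|\qquad\text{for }s<t .
\end{equation}

\section{Reduction to a pointwise bound for the Schwarz rearrangement}\label{s:reduction}

For $\rho\in[0,R]$ and $x\in\overline{B_R}$, define
\begin{equation}\label{f:GV}
G(\rho):=kp\lambda\int_0^\rho s^\delta v(s)^a\,ds,\qquad
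V(\rho):=\int_\rho^R\big(s^{-\delta}G(s)\big)^{1/a}\,ds,\qquad
W(x):=V(|x|).
\end{equation}
The function $G$ is $C^1$, and $0<G(s)\le Cs^{\delta+1}$ for $s>0$. Hence $W$ is positive in $B_R$, vanishes on $\partial B_R$, and has $DW(0)=0$. Away from the origin it is $C^2$, with nonzero gradient. Since $\rho^\delta|V'|^a=G$, with $\rho=|x|$ we compute
\begin{equation}\label{f:W}
\op[W]=-\frac{|V'|^{a-1}}p\Big((p-1)V''+\frac{n-1}\rho V'\Big)
=\frac{(\rho^\delta|V'|^a)'}{kp\,\rho^\delta}
=\lambda\,(u^*)^a\qquad\text{in }B_R\setminus\{0\}.
\end{equation}

The next statement is an instance of the maximum principle of Birindelli and Demengel \cite[Theorem 3.3]{BD2006}, which is used in a similar way in \cite{CF2020}. We include a direct proof. The translation argument handling the origin is taken from the proof of \cite[Proposition 2.4]{AR}, where it is credited to D\'avila, Felmer and Quaas.

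\begin{proposition}[Reduction to a pointwise bound]\label{p:reduction}
If $W\ge c\,u^*$ in $B_R$ for some $c>0$, then $\eigeng(B_R)\le c^{-a}\lambda$.
\end{proposition}

\begin{proof}
Otherwise, $\op[\phi]=\ell\phi^a$ has a positive supersolution $\phi$ in $B_R$ for some $\ell>c^{-a}\lambda$. Choose $\theta>1$ with $\theta^{a+1}c^{-a}\lambda<\ell$. Set $Z(x):=W(\theta x)$ in $B_{R/\theta}$, and $Z:=0$ elsewhere. By \eqref{f:W} and the assumption,
\[
\op[Z]<\ell Z^a\qquad\text{in }B_{R/\theta}\setminus\{0\}.
\]
Let $d:=R-R/\theta$ and $y\in B_d$. The function $Z(\cdot-y)/\phi$ is upper semicontinuous and compactly supported in $B_R$, so it attains a maximum $m>0$ at some point $x_0$. Then $Z(\cdot-y)/m$ touches $\phi$ from below at $x_0$, which contradicts (S1) unless $x_0=y$. Consequently,
\[
\frac{\phi(x)}{\phi(y)}\ge\frac{Z(x-y)}{Z(0)}\qquad\text{for all }x,y\in B_d .
\]
As $DZ(0)=0$, the right-hand side is $1+o(|x-y|)$. Exchanging $x$ and $y$, we find that $\phi(x)/\phi(y)=1+o(|x-y|)$. Thus $\phi$ is differentiable with zero gradient in $B_d$, which contradicts (S2).
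\end{proof}

\section{Proof of the pointwise bound \eqref{f:key}}\label{s:key}

For $t\in(0,1]$ and $j\in\{0,1,q,p\}$, set
\[
F(t):=\frac{p\lambda}{n\omega_n}\int_{U_t}u^a|Du|^q\,dx,\qquad
E_j(t):=-\frac1{n\omega_n}\,\frac{d}{dt}\int_{U_t}|Du|^j\,dx .
\]
By monotonicity, each $E_j$ exists and is finite almost everywhere. By Fubini's theorem, the right-hand side of \eqref{f:test} equals $n\omega_n\int_t^1F$. In particular, the nonincreasing function $F$ is positive on $(0,1)$. For a.e.\ $t$ we have
\begin{equation}\label{f:E}
E_0=r^{n-1}|r'|,\qquad E_1=\kappa\,r^{n-1},\qquad E_p=F,\qquad p\lambda t^aE_q=-F' .
\end{equation}
These follow, in order, from the definition of $r$, from \eqref{f:coarea}, from \eqref{f:test}, and from the bounds $t<u\le t+h$ on $U_t\setminus U_{t+h}$.

\medskip
\noindent\underline{Step 1} (H\"older's inequality at a fixed level).

\smallskip
Apply H\"older's inequality on $U_t\setminus U_{t+h}$, divide by $h$, and let $h\downarrow0$. This gives $E_j\le E_p^{j/p}E_0^{1-j/p}$ almost everywhere. Since $E_1>0$, also $E_0>0$, and we may define $b=b(t)>0$ by $E_p=b^pE_0$. Then $E_j\le b^jE_0$. In view of \eqref{f:E}, the cases $j=1$ and $j=q$ read
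\begin{equation}\label{f:holder}
\kappa\le b\,|r'|,\qquad\quad -F'\le p\lambda\,t^a\,b^q\,r^{n-1}|r'| .
\end{equation}
Since $F=b^pr^{n-1}|r'|$ and $\kappa\ge1$, the first of these inequalities implies
\begin{equation}\label{f:lower}
b^{p-1}r^{n-1}\le F .
\end{equation}

\medskip
\noindent\underline{Step 2} (upper bound for the flux).

\smallskip
We claim that
\begin{equation}\label{f:upper}
F(t)^k\le G(r(t))\qquad\text{for every }t\in(0,1).
\end{equation}
If $q=0$, then $k=1$ and $\delta=n-1$, and the two sides coincide because $u$ and $u^*$ are equimeasurable.

Let $q>0$. By \eqref{f:coarea}, whenever $N\subset(0,1]$ is a null set, $|Du|^q$ vanishes a.e.\ on $\{u\in N\}$. Hence $F$ is absolutely continuous on each interval $[t,1]$, with $F(1)=0$. By \eqref{f:lower} we have $b^q\le(F/r^{n-1})^{1-k}$. Inserting this in the second inequality of \eqref{f:holder}, we obtain, almost everywhere,
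\[
-(F^k)'=-kF^{k-1}F'\le kp\lambda\,t^a\,r^\delta|r'|=-(G\circ r)' ,
\]
where the last equality uses \eqref{f:inverse}. For $t<s<1$, the function $F^k$ is absolutely continuous on $[t,s]$, and $G\circ r$ is nonincreasing and nonnegative. So \eqref{f:monotone} gives $F(t)^k-F(s)^k\le G(r(t))$. Letting $s\uparrow1$ proves \eqref{f:upper}.

\medskip
\noindent\underline{Step 3} (conclusion).

\smallskip
By \eqref{f:lower}, \eqref{f:upper} and \eqref{f:GV}, for a.e.\ $t$,
\[
b^ar^\delta\le F^k\le G(r)=r^\delta|V'(r)|^a ,
\]
that is, $b\le|V'(r)|$. The first inequality in \eqref{f:holder} now gives
\[
(V\circ r)'=|V'(r)|\,|r'|\ge b\,|r'|\ge\kappa .
\]
As $V\circ r$ is nondecreasing and vanishes at $0$, we infer from \eqref{f:monotone} that $V(r(t))\ge\int_0^t\kappa$. Finally, if $0\le t<u^*(x)$, then $|x|<r(t)$, and so $W(x)\ge V(r(t))\ge\int_0^t\kappa$. Letting $t\uparrow u^*(x)$ proves \eqref{f:key}.
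\qed

\section{Strict inequality and rigidity}\label{s:strict}

\begin{proof}[Proof of Theorem~\ref{t:FK}]
If $\Omega$ is a ball, equality holds by translation invariance. Assume that $\Omega$ is not a ball. Then it does not agree with a ball up to a null set either: otherwise the two open sets would have the same closure, and a Lipschitz domain is the interior of its closure. Hence the isoperimetric inequality for $\Omega$ is strict.

As $t\downarrow0$, we have $U_t\uparrow\Omega$ and $r(t)\to R$. By the lower semicontinuity of the perimeter,
\[
\liminf_{t\downarrow0}\kappa(t)\ge\frac{P(\Omega)}{n\omega_nR^{n-1}}>1 .
\]
Choose $\e\in(0,1)$ such that $\kappa\ge1+\e$ on $(0,\e)$. Since $\kappa\ge1$ everywhere and $0\le u^*\le1$, inequality \eqref{f:key} gives
\[
W\ge u^*+\e\min\{u^*,\e\}\ge(1+\e^2)\,u^*\qquad\text{in }B_R .
\]
By Proposition~\ref{p:reduction}, and since $\lambda>0$,
\[
\eigeng(B_R)\le(1+\e^2)^{-a}\,\eigeng(\Omega)<\eigeng(\Omega).\qedhere
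\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR}
A.~Attouchi and E.~Ruosteenoja,
\emph{Remarks on regularity for $p$-Laplacian type equations in non-divergence form},
J. Differential Equations \textbf{265} (2018), 1922--1961.

\bibitem{BD2006}
I.~Birindelli and F.~Demengel,
\emph{First eigenvalue and maximum principle for fully nonlinear singular operators},
Adv. Differential Equations \textbf{11} (2006), 91--119.

\bibitem{BD2007}
I.~Birindelli and F.~Demengel,
\emph{Eigenvalue, maximum principle and regularity for fully non linear homogeneous operators},
Commun. Pure Appl. Anal. \textbf{6} (2007), 335--366.

\bibitem{CIL}
M.~G.~Crandall, H.~Ishii and P.-L.~Lions,
\emph{User's guide to viscosity solutions of second order partial differential equations},
Bull. Amer. Math. Soc. (N.S.) \textbf{27} (1992), 1--67.

\bibitem{CF2020}
G.~Crasta and I.~Fragal\`a,
\emph{The Brunn--Minkowski inequality for the principal eigenvalue of fully nonlinear homogeneous elliptic operators},
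Adv. Math. \textbf{359} (2020), 106855.

\bibitem{CF2026}
G.~Crasta and I.~Fragal\`a,
\emph{Faber--Krahn inequality for homogeneous normalized $p$-Laplacian type operators},
preprint (2026), arXiv:2610.23593.

\bibitem{CFK}
G.~Crasta, I.~Fragal\`a and B.~Kawohl,
\emph{On the first eigenvalue of the normalized $p$-Laplacian},
Proc. Amer. Math. Soc. \textbf{148} (2020), 577--590.

\bibitem{Faber}
G.~Faber,
\emph{Beweis, dass unter allen homogenen Membranen von gleicher Fl\"ache und gleicher Spannung die kreisf\"ormige den tiefsten Grundton gibt},
Sitzungsber. Bayer. Akad. Wiss. (1923), 169--172.

\bibitem{FeroneMessano}
V.~Ferone and B.~Messano,
\emph{Comparison and existence results for classes of nonlinear elliptic equations with general growth in the gradient},
Adv. Nonlinear Stud. \textbf{7} (2007), 31--46.

\bibitem{HNR}
F.~Hamel, N.~Nadirashvili and E.~Russ,
\emph{Rearrangement inequalities and applications to isoperimetric problems for eigenvalues},
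Ann. of Math. (2) \textbf{174} (2011), 647--755.

\bibitem{HansenNadirashvili}
W.~Hansen and N.~Nadirashvili,
\emph{Isoperimetric inequalities in potential theory},
Potential Anal. \textbf{3} (1994), 1--14.

\bibitem{JJ}
V.~Julin and P.~Juutinen,
\emph{A new proof for the equivalence of weak and viscosity solutions for the $p$-Laplace equation},
Comm. Partial Differential Equations \textbf{37} (2012), 934--946.

\bibitem{Kesavan1988}
S.~Kesavan,
\emph{Some remarks on a result of Talenti},
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{15} (1988), 453--465.

\bibitem{Kesavan2006}
S.~Kesavan,
\emph{Symmetrization \& Applications},
Series in Analysis, vol.~3, World Scientific, 2006.

\bibitem{Krahn}
E.~Krahn,
\emph{\"Uber eine von Rayleigh formulierte Minimaleigenschaft des Kreises},
Math. Ann. \textbf{94} (1925), 97--100.

\bibitem{Maggi}
F.~Maggi,
\emph{Sets of Finite Perimeter and Geometric Variational Problems},
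Cambridge Studies in Advanced Mathematics, vol.~135, Cambridge University Press, 2012.

\bibitem{MO}
M.~Medina and P.~Ochoa,
\emph{On viscosity and weak solutions for non-homogeneous $p$-Laplace equations},
Adv. Nonlinear Anal. \textbf{8} (2019), 468--481.

\bibitem{Talenti1976}
G.~Talenti,
\emph{Elliptic equations and rearrangements},
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{3} (1976), 697--718.

\bibitem{Talenti1979}
G.~Talenti,
\emph{Nonlinear elliptic equations, rearrangements of functions and Orlicz spaces},
Ann. Mat. Pura Appl. (4) \textbf{120} (1979), 159--184.

\end{thebibliography}
\end{document}
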